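\documentclass[notitlepage]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}
\title{Relativistic disks with two and three non-interacting charged perfect fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a stationary axially symmetric thin disk of Einstein-Maxwell theory consists of charged perfect fluids that separately obey their equations of motion. The surface current is arbitrary. If the radial pressure $P$ is positive, the necessary inequalities $P<\gamma<\rho$ for the azimuthal pressure and the energy density turn out to be sufficient, and three fluids are always enough. We give an exact criterion for two to be enough. If $P=0$, two dust streams are as general as any number of streams where the field induced on the disk is electric, and three always suffice where it is magnetic. Exact asymptotically flat examples show that three cannot be lowered to two in either case, and that a disk with $P=0<\gamma<\rho$ may have no collisionless source.
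\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Thin disks are among the few material sources that can be matched exactly to rotating solutions of the Einstein-Maxwell equations. They are usually built by the inverse method: a known field is cut along a surface and joined to its mirror image, and the junction conditions give the surface energy-momentum tensor and current \cite{Israel,Kuchar,BLK}. One must then decide what kind of matter has this tensor and this current. The customary answer, which goes back to Morgan and Morgan \cite{MM}, is a pair of counterrotating components.

The algebra of such mixtures is well understood. Letelier reduced two perfect fluids to one anisotropic fluid \cite{Letelier}, and Ferrando, Morales and Portilla characterized the tensors that arise in this way \cite{FMP}. Disks with radial pressure were described by two fluids in \cite{PLB} and, in the static charged case, in \cite{GG04}. Guti\'errez-Pi\~neres \cite{GP} applied Letelier's transformation to two charged fluids whose total current is parallel to the velocity of the disk, and used it for static disks. An algebraic splitting, however, does not make each fluid satisfy its own Euler equation. In general it needs an unspecified force between the components.

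The equations of motion have been imposed for disks without radial pressure. Two streams on electrogeodesics were used for Kerr-Newman disks in \cite{LZB} and for finite disks in \cite{Klein}. Garc\'ia-Reyes and Gonz\'alez \cite{GG07} wrote down the quadratic equation for the two velocities and verified that its roots satisfy the algebraic constraint. They examined in examples whether the roots are subluminal. Ledvinka and Bi\v{c}\'ak \cite{LB} gave the conditions for two geodesic streams in vacuum. To our knowledge, there is no general criterion for disks with radial pressure, and it is not known whether additional components can help when two fail.

Here we answer both questions, starting from the formulation of \cite{GP} and allowing rotation and an arbitrary current. The main result is that three non-interacting fluids describe every anisotropic disk with positive radial pressure that passes the elementary algebraic test. In section \ref{sec:model} we prove this, find the exact condition for two fluids, and determine the least number of streams when the radial pressure vanishes. In section \ref{sec:example} we apply the results to exact disks, which show that the numbers obtained are optimal. Section \ref{sec:conclus} contains some final remarks.

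\section{\label{sec:model}The non-interacting charged perfect fluids method}

We consider a reflection symmetric disk in a stationary axially symmetric electrovacuum spacetime, in geometrized Gaussian units. The induced metric and potential are
\begin{equation}
h=G_{AB}(r)\,dx^Adx^B+h_{rr}(r)\,dr^2,\qquad \mathcal A=\mathcal A_A(r)\,dx^A,\qquad x^A=(t,\varphi),
\end{equation}
with $G$ Lorentzian. The surface energy-momentum tensor $S^{ab}$ and the current $J^a$ are smooth in $r$, and $S^{rA}=J^r=0$. The junction conditions imply \cite{Israel,Kuchar}
\begin{equation}
\nabla_bS^{ab}=F^{ab}J_b,\label{eq:cons}
\end{equation}
where $\nabla$ is the connection of $h$ and $F=d\mathcal A$.

By an {\it $N$-fluid model} we mean rest energies $w_i$, pressures $p_i$, charge densities $\eta_i$ and future unit timelike vectors $u_i^a$ with $u_i^r=0$, all smooth functions of $r$, such that
\begin{subequations}\label{eq:model}
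\begin{gather}
S^{ab}=\sum_{i=1}^N t_i^{ab},\qquad J^a=\sum_{i=1}^N\eta_iu_i^a,\qquad t_i^{ab}=(w_i+p_i)u_i^au_i^b+p_ih^{ab},\label{eq:sum}\\
\nabla_bt_i^{ab}=\eta_iF^{ab}u_{ib}\qquad (i=1,\dots,N).\label{eq:euler}
\end{gather}
\end{subequations}
Equation (\ref{eq:sum}) with $N=2$ is the ansatz of \cite{GP}. Equation (\ref{eq:euler}) says that the fluids interact only through the gravitational and electromagnetic fields. The charge of each fluid is conserved identically, and the normal forces balance by reflection symmetry. We require $0<p_i<w_i$ when the radial pressure is positive, and $0=p_i<w_i$ when it vanishes. Each fluid then satisfies the weak, strong and dominant energy conditions.

We begin with the algebraic restrictions. Put $\mu_i=w_i+p_i$ and let $\vartheta_i$ be the rapidity of $u_i$ in an orthonormal frame $(U,\chi)$ of the $(t,\varphi)$ plane. A boost makes $\sum\mu_i\sinh2\vartheta_i=0$. If a model exists, we may therefore write
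\begin{equation}
S^{ab}=(\rho+P)U^aU^b+(\gamma-P)\chi^a\chi^b+Ph^{ab},\qquad J^a=\sigma U^a+j\chi^a.\label{eq:frame}
\end{equation}
Here $\rho$ is the energy density, and $\gamma$ and $P$ are the azimuthal and radial pressures. The case treated in \cite{GP} is $j=0$. With
\begin{equation*}
a=\rho+P,\qquad b=\gamma-P,\qquad v_i=\tanh\vartheta_i,\qquad m_i=\mu_i\cosh^2\vartheta_i,\qquad q_i=\eta_i\cosh\vartheta_i,
\end{equation*}
equation (\ref{eq:sum}) becomes
\begin{equation}
\sum p_i=P,\qquad \sum m_i\,(1,v_i,v_i^2)=(a,0,b),\qquad \sum q_i\,(1,v_i)=(\sigma,j).\label{eq:moments}
\end{equation}
Thus $\rho-\gamma=\sum(w_i-p_i)>0$. Also $b\geq0$, with equality only where all the fluids move together. In particular, a disk with equal pressures, such as the example of \cite{GP}, splits only into comoving fluids if the $\mu_i$ are positive. A model with relative motion requires
\begin{equation}
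0\leq P<\gamma<\rho.\label{eq:nec}
\end{equation}
From now on we assume (\ref{eq:frame}) and (\ref{eq:nec}), and we write $V=(b/a)^{1/2}<1$.

Only the radial component of (\ref{eq:euler}) is non-trivial. Let a prime denote $d/dr$, put $X=U+v\chi$, and define
\begin{equation}
K(v)=\tfrac12G'_{AB}X^AX^B,\qquad L(v)=\mathcal A'_AX^A\equiv E+Bv.
\end{equation}
Up to a common factor, $E$ and $B$ are the radial electric field and the normal magnetic field. The sign of $E^2-B^2$ is invariant under boosts of $(U,\chi)$. Since $u^b\nabla_bu_r=-\frac12G'_{AB}u^Au^B$ for circular motion, equation (\ref{eq:euler}) reads $p_i'=m_iK(v_i)+q_iL(v_i)$. We now introduce
\begin{subequations}
\begin{align}
\zeta_i&=q_i-m_i\left(\frac{\sigma}{a}+\frac{jv_i}{b}\right),\label{eq:zeta}\\
Q(v)&=K(v)+L(v)\left(\frac{\sigma}{a}+\frac{jv}{b}\right)\equiv Q_0+2Q_1v+Q_2v^2.
\end{align}
\end{subequations}
The polynomial $Q$ depends only on the disk. For $P=0$ it is the quadratic of \cite{GG07}, written in the rest frame. The equations of motion and the conditions on the charges take the form
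\begin{equation}
p_i'=m_iQ(v_i)+\zeta_iL(v_i),\qquad \sum\zeta_i=\sum\zeta_iv_i=0,\label{eq:master}
\end{equation}
while the identity (\ref{eq:cons}) becomes
\begin{equation}
P'=aQ_0+bQ_2.\label{eq:trace}
\end{equation}

\medskip
{\it Three fluids.} Suppose that $P>0$ on $r_0\leq r<r_1\leq\infty$. One can always choose velocities that satisfy (\ref{eq:moments}) and then integrate (\ref{eq:master}). The difficulty is to keep every $p_i$ between $0$ and $w_i$. We do this by letting three fluids exchange their roles periodically in $r$, so that on average each feels one third of the total force. The use of a fast phase is borrowed from the method of averaging and from convex integration \cite{SVM,Gromov}.

Take $\zeta_i=0$ and
\begin{equation}
p_i=s_iP,\qquad \mu_i=s_i(a-b),\qquad s_i>0,\qquad s_1+s_2+s_3=1.\label{eq:fractions}
\end{equation}
Then $w_i=s_i(\rho-\gamma+P)>p_i>0$. Because $m_i(1\pm v_i)^2=\mu_ie^{\pm2\vartheta_i}$, the conditions (\ref{eq:moments}) reduce to
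\begin{equation}
\sum s_ie^{2\vartheta_i}=\sum s_ie^{-2\vartheta_i}=C,\qquad C=\frac{a+b}{a-b}>1.\label{eq:loopcond}
\end{equation}
These equations have a closed curve of solutions, labelled by an angle $\psi$. Put $c_i=\cos(\psi+2\pi i/3)$ for $i=1,2,3$, and $\mathcal M(\tau)=\sum s_ie^{2\tau c_i}$. The $c_i$ are never all equal. Hence
\begin{equation}
\mathcal M(\tau)\mathcal M(-\tau)=\sum_{i,k}s_is_k\cosh[2\tau(c_i-c_k)]\label{eq:MM}
\end{equation}
increases from $1$ to infinity, with positive derivative for $\tau>0$. It takes the value $C^2$ at a unique $\tau>0$, which depends smoothly on $(r,s,\psi)$. With this $\tau$, equation (\ref{eq:loopcond}) is solved by
\begin{equation}
\vartheta_i=\tau c_i+\frac14\ln\frac{\mathcal M(-\tau)}{\mathcal M(\tau)}.\label{eq:loop}
\end{equation}

What remains of (\ref{eq:master}) is the system
\begin{equation}
s_i'=f_i(r,s,\psi)\equiv\frac{m_iQ(v_i)-s_iP'}{P},\label{eq:ode}
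\end{equation}
in which the function $\psi(r)$ is at our disposal. Equations (\ref{eq:moments}) and (\ref{eq:trace}) give $\sum f_i=0$, so this is a system in the plane $\sum s_i=1$. At the point $\bar s=(\frac13,\frac13,\frac13)$, the shift $\psi\to\psi+2\pi/3$ permutes the $f_i$ cyclically. Their three averages over $\psi$ are therefore equal, and since they add up to zero,
\begin{equation}
\int_0^{2\pi}f(r,\bar s,\psi)\,d\psi=0.\label{eq:mean}
\end{equation}

Let $\Lambda(r)$ be the maximum of $\|\partial f/\partial s\|$ over all $\psi$ and over $|s-\bar s|\leq1/6$ in this plane, and put $\Gamma(r)=\int_{r_0}^r\Lambda$. We claim that, for a suitable smooth $\psi(r)$, the function $f(r,\bar s,\psi(r))$ has a primitive $W$ with
\begin{equation}
|W(r)|\leq\tfrac1{13}e^{-2\Gamma(r)}.\label{eq:W}
\end{equation}
To see this, choose radii $r_0=x_0<x_1<\cdots$ tending to $r_1$. By (\ref{eq:mean}) we have $f(r,\bar s,\psi)=\partial_\psi\mathcal F(r,\psi)$, with $\mathcal F$ smooth and periodic in $\psi$. On $[x_n,x_{n+1}]$ take $\psi=\omega(r-x_n)$, where $\omega(x_{n+1}-x_n)$ is a multiple of $2\pi$. Then $f=\omega^{-1}(d\mathcal F/dr-\partial_r\mathcal F)$. For large $\omega$, the integral of $f$ over every subinterval is thus smaller in norm than $2^{-n-1}e^{-2\Gamma(x_{n+1})}/13$. As $f$ is bounded there, this remains true when we alter $\psi$ on two sufficiently short end intervals to make it constant near $x_n$ and $x_{n+1}$. The pieces now join smoothly modulo $2\pi$, and $W(r)=-\int_r^{r_1}f$ satisfies (\ref{eq:W}).

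With this $\psi$, solve (\ref{eq:ode}) inwards from a radius $T<r_1$, starting at $s(T)=\bar s+W(T)$. The difference $\delta=s-\bar s-W$ obeys $|\delta'|\leq\Lambda(|W|+|\delta|)$ as long as $|s-\bar s|\leq1/6$. Gronwall's inequality gives
\begin{equation}
|\delta(r)|\leq\int_r^T\Lambda\,|W|\,e^{\Gamma}\leq\frac1{13}\int_r^T\Lambda\, e^{-\Gamma}\leq\frac1{13}.
\end{equation}
Hence $|s-\bar s|\leq2/13<1/6$, and the solution reaches $r_0$. Let $T\to r_1$ along a sequence for which $s(r_0)$ converges. The solutions then converge on compact intervals to a smooth solution on all of $[r_0,r_1)$, with $s_i>1/6$. This is the required model. A closed annulus is treated in the same way, with one interval and no limit.

The construction also covers a {\it regular centre} $r_0=0$. By this we mean that $G_{AB}$, $h_{rr}$, $\mathcal A_A$, $\rho$, $P$, $\sigma$, $U^A$, $r\chi^A$, $j/r$ and $b/r^2$ extend to smooth even functions of $r$, with $b/r^2>0$ and $0<P<\rho$ at $r=0$. In this case $C^2-1$ is $r^2$ times a positive even function, while (\ref{eq:MM}) minus $1$ is $\tau^2$ times a positive even function of $\tau$. So $\tau$ and $\vartheta_i$ are smooth and odd in $r$ at fixed $(s,\psi)$. It follows that $u_i^A$ and $\eta_i$ are smooth and even, and that $m_iQ(v_i)=\frac12\mu_iG'_{AB}u_i^Au_i^B+\eta_i\mathcal A_A'u_i^A$ is smooth and odd. Thus $f$ is smooth and odd in $r$, and the argument above applies. Since $\psi$ is constant near $r=0$, the solution $s$ is even, and each fluid is smooth at the centre. We have proved the following.

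\medskip\noindent
{\bf Result A.} {\it A disk with positive radial pressure has a model whose fluids are nowhere all comoving if and only if it has the form (\ref{eq:frame}) with $P<\gamma<\rho$. Three fluids are then enough on the whole range $r_0\leq r<r_1\leq\infty$, and they can be chosen with a common ratio
\begin{equation}
\frac{p_i}{w_i}=\frac{P}{\rho-\gamma+P}<1.\label{eq:eos}
\end{equation}
If the inequalities hold for $r>0$ and the centre is regular, the model can be chosen smooth at the centre as well.}

\medskip
{\it Two fluids.} Let $P>0$ on a closed annulus $r_0\leq r\leq r_1$, and let $N=2$. Since $b>0$, we may label the fluids so that $v_1>0>v_2$ everywhere. They cannot exchange roles, and an obstruction appears. The constraints in (\ref{eq:master}) give $\zeta_i=0$, and the general solution of (\ref{eq:moments}) is
\begin{equation}
v_1=V\tan\alpha,\qquad v_2=-V\cot\alpha,\qquad m_1=a\cos^2\alpha,\qquad m_2=a\sin^2\alpha,\label{eq:two}
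\end{equation}
where $0<\alpha<\pi/2$ is the rotation angle of \cite{Letelier,GP}. Here $\mu_1-\mu_2=(\rho+\gamma)\cos2\alpha$. Put $D=p_1-p_2$ and define $\xi$ by
\begin{equation}
\cos2\alpha=\frac{2D+(\rho-\gamma)\xi}{\rho+\gamma}.\label{eq:xi}
\end{equation}
Then $p_{1,2}=(P\pm D)/2$ and $w_{1,2}-p_{1,2}=(\rho-\gamma)(1\pm\xi)/2$. The conditions $0<p_i<w_i$ are therefore exactly $|D|<P$ and $|\xi|<1$. They imply $|v_i|<1$, because $\mu_i=m_i(1-v_i^2)$.

The sum of the two equations of motion is (\ref{eq:trace}). Their difference is
\begin{equation}
D'=\Phi(r,D,\xi)\equiv(aQ_0-bQ_2)\cos2\alpha+2\sqrt{ab}\,Q_1\sin2\alpha.\label{eq:D}
\end{equation}
For $|D|\leq P$ and $|\xi|\leq1$ the right side of (\ref{eq:xi}) has modulus less than one, so $\Phi$ is smooth there. Two-fluid models thus correspond one to one to smooth solutions $(D,\xi)$ of (\ref{eq:D}) with $|D|<P$ and $|\xi|<1$.

We now eliminate the free function $\xi$ by a comparison argument of the kind used in viability theory \cite{Aubin}. Extend $\Phi$ to all $D$ by setting $\Phi(r,D,\xi)=\Phi(r,\pm P,\xi)$ for $\pm D>P$. Let $\Phi_+(r,D)$ and $\Phi_-(r,D)$ be its maximum and minimum over $|\xi|\leq1$. They are continuous, bounded and Lipschitz in $D$. For $r_0\leq x\leq r\leq r_1$ define the curves $D_\pm(r;x)$ by
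\begin{equation}
\partial_rD_\pm=\Phi_\pm(r,D_\pm),\qquad D_\pm(x;x)=\pm P(x).
\end{equation}
In any model $\Phi_-\leq D'\leq\Phi_+$, and comparison gives $D_-(r;x)\leq D(r)\leq D_+(r;x)$. Consequently
\begin{equation}
D_+(r;x)>-P(r)\quad\text{and}\quad D_-(r;x)<P(r)\qquad\text{for all } r_0\leq x\leq r\leq r_1.\label{eq:barrier}
\end{equation}

Conversely, assume (\ref{eq:barrier}). Any curve $D_-$ lies strictly below any curve $D_+$ at the larger of their two starting radii. It stays strictly below afterwards, because $\Phi_-\leq\Phi_+$. So the continuous functions
\begin{equation*}
\underline D(r)=\max_{x\leq r}D_-(r;x),\qquad \overline D(r)=\min_{x\leq r}D_+(r;x)
\end{equation*}
satisfy $\underline D<\overline D$. Let $\theta(r,D)$ be $0$ for $D\leq\underline D$, $1$ for $D\geq\overline D$, and linear in $D$ in between. All the curves $D_\pm$ then solve the single equation
\begin{equation}
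D'=\theta\,\Phi_++(1-\theta)\,\Phi_-,
\end{equation}
whose right side is Lipschitz in $D$. Take a solution with $\underline D(r_1)<D(r_1)<\overline D(r_1)$. By uniqueness it meets none of the curves $D_\pm$, and so $|D(x)|<P(x)$ for every $x$.

At each radius, $D'$ equals $\Phi(r,D,\xi)$ for some $|\xi|\leq1$. By uniform continuity, $\int|D'-\Phi(r,D,\xi(r))|\,dr$ can be made arbitrarily small by a step function $\xi(r)$ with values in $(-1,1)$, and hence by a smooth one. Solve (\ref{eq:D}) with this smooth $\xi$ and the initial value $D(r_0)$. By Gronwall's inequality the new solution is uniformly close to $D$. It therefore stays in $|D|<P$, where it is smooth. This gives our second result.

\medskip\noindent
{\bf Result B.} {\it A closed annulus with $0<P<\gamma<\rho$ has a two-fluid model if and only if (\ref{eq:barrier}) holds. All its two-fluid models are given by (\ref{eq:two})--(\ref{eq:D}) with $|D|<P$ and $|\xi|<1$, the charges being fixed by $\zeta_i=0$.}

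\medskip
{\it Dust streams.} Finally let $P\equiv0$. The equations (\ref{eq:master}) are now algebraic, so we work at a fixed radius. By (\ref{eq:trace}),
\begin{equation}
Q(v)=Q_2(v^2-V^2)+2Q_1v,\qquad V^2=\gamma/\rho.
\end{equation}
For two streams $\zeta_i=0$, so both velocities must be roots of $Q$. If $Q\equiv0$, any subluminal pair (\ref{eq:two}) will do. If $Q_2=0\neq Q_1$, there is only one root. If $Q_2\neq0$, the roots have product $-V^2$, as found in \cite{GG07}. They are then real and of the form (\ref{eq:two}). Both are subluminal exactly when $Q(1)$ and $Q(-1)$ have the sign of $Q_2$. Thus two streams exist if and only if
\begin{equation}
Q\equiv0\qquad\text{or}\qquad 2|Q_1|<(1-V^2)\,|Q_2|.\label{eq:crit}
\end{equation}
Suppose that (\ref{eq:crit}) fails. Then
\begin{equation}
Q(v)=(v-v_*)\,\ell(v),\label{eq:factor}
\end{equation}
where $|v_*|\leq V^2$ and $\ell$ is an affine function with no zero in $(-1,1)$. Whether more streams help depends on the sign of $E^2-B^2$.

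Let $|E|\geq|B|$ with $E\neq0$, so that $L$ has no zero in $(-1,1)$. We follow the classical argument that locates the zeros of orthogonal polynomials \cite{Szego}. Multiply (\ref{eq:master}) by $(v_i-v_*)/L(v_i)$ and sum. The $\zeta_i$ drop out, leaving
\begin{equation}
\sum p_i'\,\frac{v_i-v_*}{L(v_i)}=\sum m_i(v_i-v_*)^2\,\frac{\ell(v_i)}{L(v_i)}.\label{eq:identity}
\end{equation}
For dust the left side vanishes, and all the terms on the right have the same sign. Hence every $v_i$ equals $v_*$, which contradicts $b>0$. If $E=B=0$, the same contradiction follows directly from $Q(v_i)=0$. The argument is unchanged if $m_i$ and $\zeta_i$ are replaced by a finite positive measure and a finite signed measure on $(-1,1)$. It therefore also excludes continuous distributions of velocities and specific charges.

Let now $|E|<|B|$. The Lorentz force then vanishes at the subluminal velocity $v_0=-E/B$, and we place a third stream close to it. For three distinct velocities, the linear conditions in (\ref{eq:moments}) and (\ref{eq:master}) give
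\begin{equation}
m_i=\frac{b+av_kv_l}{\Delta_i},\qquad \zeta_i=\frac{Z}{\Delta_i},\qquad \Delta_i=(v_i-v_k)(v_i-v_l),
\end{equation}
where $\{i,k,l\}=\{1,2,3\}$ and $Z$ is arbitrary. The equations of motion are
\begin{equation}
\mathcal E_i\equiv(b+av_kv_l)\,Q(v_i)+Z\,L(v_i)=0.
\end{equation}
By (\ref{eq:trace}) we have $\sum\mathcal E_i/\Delta_i=0$, so it is enough to solve $\mathcal E_1=\mathcal E_3=0$.

Fix $v_1\in(V^2,1)$ such that $v_1$ and $\bar v_2=-V^2/v_1$ both differ from $v_0$. By (\ref{eq:factor}), $Q(v_1)\neq0$. The two equations hold at
\begin{equation*}
v_2=\bar v_2,\qquad v_3=v_0,\qquad Z=a\bar v_2Q(v_1)/B\neq0,
\end{equation*}
and there $\partial(\mathcal E_1,\mathcal E_3)/\partial(Z,v_3)=ZB\,L(v_1)\neq0$. The implicit function theorem gives a solution for every $v_2$ near $\bar v_2$. At $v_2=\bar v_2$ the weights $m_1$ and $m_2$ have the positive values (\ref{eq:two}), while $m_3=av_1(v_2-\bar v_2)/\Delta_3$ changes sign. On one side of $\bar v_2$ all three weights are thus positive. With $v_1$ and $v_2$ held fixed, the same theorem continues this solution smoothly to neighbouring radii. In summary:

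\medskip\noindent
{\bf Result C.} {\it Let $P\equiv0$ and $0<\gamma<\rho$. At each radius exactly one of the following holds.

(i) Condition (\ref{eq:crit}) is satisfied. There is a two-stream model, unique unless $Q\equiv0$.

(ii) Condition (\ref{eq:crit}) fails and $|E|<|B|$. There is a three-stream model, smooth near that radius, and no two-stream model.

(iii) Condition (\ref{eq:crit}) fails and $|E|\geq|B|$. There is no model with any number of streams, even a continuum.}

\medskip
The identity (\ref{eq:identity}) also has a consequence for $P>0$. If $Q(1)Q(-1)<0$, then (\ref{eq:factor}) holds with $|v_*|<1$ and with $|\ell|\geq\frac12\min|Q(\pm1)|$ on $[-1,1]$. Moreover $\sum m_i(v_i-v_*)^2\geq b$. If in addition $|E|>|B|$, every model must obey
\begin{equation}
\sum|p_i'|\geq\frac b4\,\frac{|E|-|B|}{|E|+|B|}\,\min|Q(\pm1)|,\label{eq:variation}
\end{equation}
however small the total pressure is.

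\section{\label{sec:example}Relativistic disks that need three charged components}

To show that all these cases occur, we use the charged Chazy-Curzon solution of Weyl's electrostatic class, followed by a duality rotation through an angle $\beta$ \cite{Exact}. Disks based on charged Chazy-Curzon fields were studied in \cite{GG04}. The solution is
\begin{subequations}
\begin{align}
ds^2&=-H^{-2}dt^2+H^2\left[r^2d\varphi^2+e^{2\nu}(dr^2+dz^2)\right],\\
\mathcal A&=\sqrt{k^2-1}\left[-\cos\beta\,\frac{\sinh x}{H}\,dt+M\sin\beta\left(1-\frac{z+d}{R}\right)d\varphi\right],
\end{align}
\end{subequations}
where
\begin{equation*}
R^2=r^2+(z+d)^2,\qquad x=\frac MR,\qquad H=\cosh x+k\sinh x,\qquad \nu=-\frac{M^2r^2}{2R^4}.
\end{equation*}
We take $k>1$, $0<\beta<\pi/2$ and $0<M\leq3\sqrt3\,d/4$. For $0\leq\varepsilon<1/2$ we keep the region
\begin{equation}
z\geq-\varepsilon Y(r),\qquad Y=\frac{d\,r^2}{r^2+d^2},
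\end{equation}
and join it to its mirror image, with $\mathcal A$ even under the reflection. The singularity $R=0$ is removed. The resulting spacetime is asymptotically flat, with mass $kM$ and no net magnetic charge.

Let $n$ be the unit normal pointing into the retained region. In the frame $U=H\partial_t$, $\chi=(rH)^{-1}\partial_\varphi$, the junction conditions give (compare \cite{LB})
\begin{equation}
4\pi P=n(\ln r),\qquad 4\pi\gamma=n(\nu)+\kappa,\qquad 4\pi\rho=-n(2\ln H+\nu+\ln r)-\kappa,\qquad 2\pi J_A=-n(\mathcal A_A),\label{eq:junction}
\end{equation}
with $\kappa=\varepsilon Y''H^{-1}e^{-\nu}(1+\varepsilon^2Y'^2)^{-3/2}$.

Consider first the plane cut $\varepsilon=0$, for which $P=0$. Define
\begin{equation*}
y=\frac{Mr^2}{R^3},\qquad \lambda=\frac{d\ln H}{dx},\qquad \mathcal N=\frac{Md\,e^{-\nu}}{2\pi HR^3},
\end{equation*}
so that $\lambda^2-1=(k^2-1)/H^2>0$. We find
\begin{subequations}
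\begin{align}
\rho&=\mathcal N(\lambda-y),&\gamma&=\mathcal Ny,\\
\sigma&=\mathcal N\sqrt{\lambda^2-1}\,\cos\beta,& j&=\mathcal N\sqrt{\lambda^2-1}\,\frac rd\sin\beta,\\
E&=\sqrt{\lambda^2-1}\,\frac yr\cos\beta,& B&=\sqrt{\lambda^2-1}\,\frac{yd}{r^2}\sin\beta,
\end{align}
\end{subequations}
and $rK(v)=-\lambda y+(1-\lambda y)v^2$. The maximum of $y$ is $2M/(3\sqrt3\,d)\leq1/2$, reached at $r=\sqrt2\,d$. Hence $0<\gamma<\rho$ for all $r>0$, and the disk satisfies the weak, strong and dominant energy conditions. We have $|E|<|B|$ precisely for $r<d\tan\beta$. With $V^2=y/(\lambda-y)$, the coefficients of $Q$ are
\begin{equation}
rQ_2=1-\lambda y+(\lambda^2-1)\sin^2\beta,\qquad 2rQ_1=(\lambda^2-1)\sin\beta\cos\beta\left(\frac rd+V^2\frac dr\right).\label{eq:Qex}
\end{equation}

As $r\to0$ we have $V^2=O(r^2)$. So $rQ_1\to0$ while $rQ_2$ has a positive limit, and the central part of the disk consists of two streams. As $r\to\infty$, $rQ_1$ diverges while $rQ_2$ stays bounded. By Result C(iii), the outer part cannot be made of collisionless particles of any masses and charges. This is so however small $M/d$ and $k-1$ are.

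Now choose $M=3\sqrt3\,d/4$ and $\tan\beta=\sqrt2$. At $r=\sqrt2\,d$ we have $E=B$, $y=1/2$ and $V^2=1/(2\lambda-1)$. There $Q_2>0$, and (\ref{eq:Qex}) gives
\begin{equation}
2r|Q_1|-(1-V^2)\,r|Q_2|=(\lambda^2-1)V^2-(1-V^2)\left(1-\frac\lambda2\right)=\lambda-1>0.
\end{equation}
By continuity, (\ref{eq:crit}) fails on an annulus just inside this radius, where $|E|<|B|$. On that annulus three streams are necessary and sufficient. For every $k>1$, this single disk thus displays all three cases of Result C.

We turn to small $\varepsilon>0$. The normal is proportional to $\partial_z+\varepsilon Y'\partial_r$, and
\begin{equation*}
\frac{Y'}{r}=\frac{2d^3}{(r^2+d^2)^2},\qquad Y''-\frac{Y'}r=-\frac{8d^3r^2}{(r^2+d^2)^3}.
\end{equation*}
By (\ref{eq:junction}), $P$ is positive everywhere and of order $\varepsilon$. The same formulas show that $\gamma-P$ and $\rho-\gamma$ differ from their values at $\varepsilon=0$ by $O(\varepsilon r^2/R^6)$ and $O(\varepsilon/R^3)$, uniformly in $r$. Those values are bounded below by positive multiples of $r^2/R^6$ and $1/R^3$, respectively. For small $\varepsilon$, therefore, $0<P<\gamma<\rho$ for all $r>0$ and the centre is regular. By Result A the entire disk is made of three non-interacting fluids.

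It cannot be made of two. Fix a closed annulus so far out that, for $\varepsilon=0$, both $|E|>|B|$ and $Q(1)Q(-1)<0$ hold on it. By (\ref{eq:factor}), with $|v_*|<V^2$ in this case, $Q$ has no zero in $[V^2,1]$. By continuity, $|Q|$ has a positive lower bound on $[V^2,1]$, uniform over the annulus and over small $\varepsilon$. In a two-fluid model, (\ref{eq:two}) gives $V^2<v_1<1$ and $m_1>ab/(a+b)$. So $|p_1'|=m_1|Q(v_1)|$ has a positive lower bound independent of $\varepsilon$. Then $p_1$ changes across the annulus by at least a fixed amount, which contradicts $0<p_1<P=O(\varepsilon)$.

On the same annulus, (\ref{eq:variation}) bounds the total variation of the partial pressures from below, independently of $\varepsilon$. Each interval on which a $p_i$ is monotonic contributes only $O(\varepsilon)$. Every model of this disk therefore has at least of order $1/\varepsilon$ such intervals. Radial oscillations, like those used to prove Result A, cannot in general be avoided with a fixed number of fluids.

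\section{\label{sec:conclus}Concluding remarks}

We have added to the two-fluid description of charged disks the requirement that each component obey its own equation of motion, and solved the resulting problem for stationary anisotropic disks with an arbitrary circular current. With positive radial pressure, the requirement restricts two-fluid models through (\ref{eq:barrier}), but it places no further restriction on disks made of three fluids. When the ratio (\ref{eq:eos}) is constant, the three fluids share a linear barotropic equation of state, the type considered in \cite{GP}. Without radial pressure, the least number of streams at each radius is decided by (\ref{eq:crit}) and by the sign of $E^2-B^2$. The exact disks of section \ref{sec:example} show that three components are really needed in both settings.

These results concern the existence of equilibria. We have not prescribed the equations of state or the specific charges in advance, and we have not studied stability. The dust classification is local in $r$, and we make no claim about joining its models smoothly across radii where the least number of streams changes.

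\end{document}
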